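\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}

\begin{document}

\title[A short proof for Gelfand-type problems]
{A short proof for Gelfand-type problems in Random Walk Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maz\'on, Molino and Toledo proved that the problem
$$
\left\{\begin{array}{ll}-\Delta_m u=\lambda f(u)\quad&\hbox{in }\Omega,\\[4pt]
u=0&\hbox{on }\partial_m\Omega,\end{array}\right.
$$
posed in a random walk space with $f$ positive, increasing and superlinear,
has an extremal parameter $\lambda^*$. Below $\lambda^*$ there is a bounded
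minimal solution, which is stable, and above it there is no solution. For
strictly convex $f$, the minimal branch reaches $\lambda^*$ and contains all
the stable solutions. We obtain these results from two elementary properties
of the map $u\mapsto u+\Delta_m u+\lambda f(u)$: it preserves order and it
does not increase the energy. No linear problem has to be solved, and neither
a maximum principle nor a Picone inequality is used. The extremal solution is
obtained without convexity. We also show that, if $f$ is allowed to grow only
linearly, unbounded solutions may exist above $\lambda^*$.
\end{abstract}

\maketitle

\section{Introduction}

In its classical form, a Gelfand-type problem asks for positive solutions of
$-\Delta u=\lambda f(u)$ in a bounded domain of $\R^N$, with zero boundary
values, where $f\in C^1([0,\infty[)$ and
\begin{equation}\label{super}
f\hbox{ is non-decreasing},\qquad f(0)>0,\qquad
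\lim_{s\to\infty}\frac{f(s)}{s}=\infty .
\end{equation}
Bounded solutions exist for $\lambda$ below a finite threshold and not above
it, and the smallest of them is stable. The standard construction, by monotone
iteration of $(-\Delta)^{-1}\lambda f$, can be found in Keller and Cohen
\cite{KC}. See Amann \cite{A} for an abstract version and Dupaigne \cite{D}
for the theory of stable solutions.

Maz\'on, Molino and Toledo \cite{MMT} established the corresponding results
for the Laplacian $\Delta_m$ of a random walk space, and hence for weighted
graphs and for convolution operators with integrable kernels. Theirs is the
only proof we know in this setting. They solve the linear Dirichlet problem by
the direct method, prove a maximum principle, build a barrier from an
auxiliary linear problem, and iterate $(-\Delta_m)^{-1}\lambda f$. Stability
is delicate because the linearized operator is not known to have a principal
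eigenfunction. They obtain it from a nonlocal inequality of Picone type,
applied to regularized quotients built from the iterates, and two passages to
the limit.

The purpose of this note is to give a simpler proof. With zero boundary values
we have $-\Delta_m=I-P$, where $P$ is a symmetric contraction that preserves
positivity. So nothing needs to be inverted: the solutions are the fixed
points of
$$T_\lambda u=Pu+\lambda f(u).$$
This map preserves order, so the infimum of all supersolutions is a solution.
It also does not increase the energy, and its iterates carry every function
between $0$ and the minimal solution to the minimal solution. The latter
therefore has the least energy among those functions, and stability follows.

In this way we recover the results on existence, on the extremal solution, on
stability and on uniqueness in \cite[Theorems 3.10, 3.13, 3.22 and
Proposition 3.24]{MMT} that are announced in the abstract of that paper. (All
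our references to \cite{MMT} are to the arXiv version.) Strict convexity,
assumed there for the existence of the extremal solution, is not needed.

One statement requires a correction. Theorem 3.10 of \cite{MMT} is formulated
with superlinearity weakened to $f(s)\ge c_1s$, and it asserts that there is
no solution for $\lambda>\lambda^*$, whereas its proof shows that there is no
\emph{bounded} solution. We also work under this weaker hypothesis and exclude
bounded solutions. We exclude all solutions under \eqref{super}, and also
without \eqref{super} for finite graphs and for integrable kernels. In the
remaining generality the assertion is false, as Example~\ref{counter} shows.

The ingredients have a history. Lemma~\ref{least} is the fixed point argument
of Knaster and Tarski \cite{T}, which Arendt and Daners \cite{AD}, among
others, have applied to semilinear equations. Deducing stability from
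minimality of the energy below the minimal solution is known for local
problems, where that minimality comes from the direct method; see Cabr\'e and
Sanch\'on \cite{CS}. Here it comes from the usual descent estimate for a
gradient step. The test with the first eigenfunction, the pointwise bound
$\lambda f(u)\le u$ and the convexity argument for uniqueness (see also
\cite[Proposition 1.3.1]{D}) are kept from \cite{MMT}. The map $T_\lambda$
itself occurs in \cite[Section 4]{MMT}, in a degree computation on finite
graphs. What we add is the use of this one map for both existence and
stability.

Section~\ref{prelim} fixes the notation, Section~\ref{main} contains the whole
proof, and Section~\ref{unb} discusses unbounded solutions.

\section{Preliminaries}\label{prelim}

\subsection{Random walk spaces}
We use the terminology of \cite{MST}. A \emph{reversible random walk space}
$[X,\mathcal B,m,\nu]$ consists of a set $X$ with a countably generated
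$\sigma$-field $\mathcal B$, probability measures $m_x$ depending measurably
on $x\in X$, and a $\sigma$-finite measure $\nu$ such that the measure
$dm_x(y)\,d\nu(x)$ on $X\times X$ is symmetric. Both marginals of this measure
are then equal to $\nu$. In particular, a $\nu$-null set is $m_x$-null for
$\nu$-almost every $x$.

\begin{example}\label{models}
A locally finite graph with symmetric weights $w_{xy}$ gives such a space,
with $\nu(\{x\})=d_x:=\sum_yw_{xy}$ and $m_x(\{y\})=w_{xy}/d_x$. So does a
radial probability density $J$ on $\R^N$, with $dm_x(y)=J(x-y)\,dy$ and $\nu$
the Lebesgue measure. \hfill$\blacksquare$
\end{example}

\subsection{Nonlocal operators}
Fix $\Omega\in\mathcal B$ with $0<\nu(\Omega)<\infty$, and put
$$\partial_m\Omega:=\{x\notin\Omega: m_x(\Omega)>0\},\qquad
\Omega_m:=\Omega\cup\partial_m\Omega .$$
Functions on $\Omega$ are extended by zero, and relations between them are
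meant $\nu$-a.e.\ in $\Omega$. We write $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega,\nu)$. The
$m$-Laplacian $\Delta_mu(x):=\int_X(u(y)-u(x))\,dm_x(y)$ then satisfies, in
$\Omega$,
$$-\Delta_mu=u-Pu,\qquad\hbox{where}\quad Pu(x):=\int_\Omega u(y)\,dm_x(y).$$
The operator $P$ preserves order, and $P1\le1$. The symmetry of
$dm_x(y)\,d\nu(x)$ and the Cauchy--Schwarz inequality for this measure give
\begin{equation}\label{P}
\langle Pu,v\rangle=\langle u,Pv\rangle,\qquad
|\langle Pu,v\rangle|\le\|u\|\,\|v\| .
\end{equation}
Expanding the square, we see that the Dirichlet form used in \cite{MMT} is
$$\frac12\int_{\Omega_m}\int_{\Omega_m}(v(y)-v(x))^2\,dm_x(y)\,d\nu(x)
=\langle v-Pv,v\rangle .$$

\section{Gelfand-Type Problems in Random Walk Spaces}\label{main}

\subsection{Assumptions and a fixed point lemma}
As in \cite{MMT}, we suppose that
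$\lambda_m(\Omega):=\inf_{\|v\|=1}\langle v-Pv,v\rangle$ is positive, and that
there are a function $\varphi$ and constants $\alpha,M$ with
\begin{equation}\label{eigen}
\varphi-P\varphi=\lambda_m(\Omega)\varphi,\qquad 0<\alpha\le\varphi\le M .
\end{equation}
The other standing assumptions of \cite{MMT}, namely that $\Omega$ is
$m$-connected and that $\nu(\Omega)<\nu(\Omega_m)<\infty$, will not be used.
Throughout, $f:[0,\infty[\,\to\R$ satisfies
\begin{equation}\label{H}
f\hbox{ is non-decreasing},\qquad f(0)>0,\qquad
f(s)\ge c_1s\ \hbox{ for all }s\ge0,
\end{equation}
for some $c_1>0$. This is implied by \eqref{super}. We do not assume that $f$
is continuous unless we say so. For $\lambda\ge0$ we study
$$
(P(\lambda f))\qquad\qquad
\left\{\begin{array}{ll}-\Delta_m u=\lambda f(u)\quad&\hbox{in }\Omega,\\[4pt]
u=0&\hbox{on }\partial_m\Omega.\end{array}\right.
$$

\begin{definition}
For $u\ge0$ let $T_\lambda u:=Pu+\lambda f(u)$. A function
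$0\le u\in L^2(\Omega,\nu)$ is a \emph{solution} of $(P(\lambda f))$ if
$T_\lambda u=u$, and a \emph{supersolution} if $T_\lambda u\le u$. A solution
is \emph{minimal} if it lies below every solution.
\end{definition}

Note that $T_\lambda u$ is non-negative, and non-decreasing in both $u$ and
$\lambda$. In particular, a supersolution for $\lambda$ is a supersolution for
every smaller parameter.

\begin{lemma}\label{least}
If $(P(\lambda f))$ has a supersolution, then it has a solution $u_\lambda$
that lies below every supersolution. In particular, $u_\lambda$ is minimal.
\end{lemma}

\begin{proof}
Among the infima of countable families of supersolutions, choose one,
$u=\inf_nv_n$, with the least integral (take the union of a minimizing
sequence of families). If $v$ is any supersolution, $\min\{u,v\}$ is again
such an infimum, so $u\le v$.

Now $T_\lambda u\le T_\lambda v_n\le v_n$ for all $n$, whence
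$T_\lambda u\le u$. Applying $T_\lambda$ to this inequality shows that
$T_\lambda u$ is a supersolution, whence $u\le T_\lambda u$.
\end{proof}

\subsection{Gelfand-type problems}
The \emph{extremal parameter} is
$$\lambda^*:=\sup\{\lambda\ge0:\ (P(\lambda f))\hbox{ has a bounded
supersolution}\}.$$
By Lemma~\ref{least}, one may equally take the supremum over bounded
solutions, as is done in \cite{MMT}.

\begin{theorem}\label{existence}
Under \eqref{H} we have $0<\lambda^*\le\lambda_m(\Omega)/c_1$, and the
following hold.
\begin{itemize}
\item[\rm(a)] For $\lambda>\lambda^*$, problem $(P(\lambda f))$ has no bounded
solution. It has no solution at all if, in addition, $f$ satisfies
\eqref{super} or $\lambda>\lambda_m(\Omega)/c_1$.
\item[\rm(b)] For $0\le\lambda<\lambda^*$, it has a minimal solution
$u_\lambda$, which is bounded.
\item[\rm(c)] For $0\le\mu<\lambda<\lambda^*$, we have
$u_\lambda-u_\mu\ge(\lambda-\mu)f(0)>0$.
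\end{itemize}
\end{theorem}

\begin{proof}
{\it Step 1. Bounds for $\lambda^*$.} By \eqref{eigen}, $\varphi$ is a bounded
supersolution for $\lambda=\lambda_m(\Omega)\alpha/f(M)$, so $\lambda^*>0$. If
$u$ is any solution, then
\begin{equation}\label{test}
\lambda_m(\Omega)\langle u,\varphi\rangle=\langle u-Pu,\varphi\rangle
=\lambda\langle f(u),\varphi\rangle\ge\lambda c_1\langle u,\varphi\rangle .
\end{equation}
For $\lambda>0$ we have $u\ge\lambda f(0)>0$, and so
$\lambda\le\lambda_m(\Omega)/c_1$.

{\it Step 2. The minimal branch.} Each $\lambda\in[0,\lambda^*[$ has a bounded
supersolution, so Lemma~\ref{least} gives (b). For $\mu<\lambda$, the function
$u_\lambda$ is a supersolution of $(P(\mu f))$. Hence $u_\lambda\ge u_\mu$,
and (c) follows from
$$u_\lambda=T_\lambda u_\lambda\ge T_\lambda u_\mu
=u_\mu+(\lambda-\mu)f(u_\mu).$$

{\it Step 3. Non-existence.} There is no bounded solution above $\lambda^*$,
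by definition. A solution with $\lambda>0$ satisfies
$\lambda f(u)=u-Pu\le u$, and therefore
\begin{equation}\label{bound}
u\le R(\lambda):=\sup\{s\ge0:\lambda f(s)\le s\}.
\end{equation}
Under \eqref{super}, $R(\lambda)$ is finite, so every solution is bounded.
Together with Step~1, this proves (a).
\end{proof}

\begin{theorem}\label{extremal}
If $f$ is continuous and satisfies \eqref{super}, then
$u^*:=\lim_{\lambda\uparrow\lambda^*}u_\lambda$ is bounded and is the minimal
solution of $(P(\lambda^*f))$.
\end{theorem}

\begin{proof}
Let $\lambda^*/2\le\lambda_n\uparrow\lambda^*$ with $\lambda_n<\lambda^*$. The
functions $u_{\lambda_n}$ increase and, by \eqref{bound}, do not exceed
$R(\lambda^*/2)$. By dominated convergence in
$u_{\lambda_n}=Pu_{\lambda_n}+\lambda_nf(u_{\lambda_n})$, their limit $u^*$
solves $(P(\lambda^*f))$. Any solution of this problem is a supersolution for
each $\lambda_n$, so it lies above each $u_{\lambda_n}$ and hence above $u^*$.
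\end{proof}

\subsection{Stability}
In this subsection $f\in C^1([0,\infty[)$. Let $F(s):=\int_0^sf(t)\,dt$, a
convex function because $f$ is non-decreasing. The energy of a bounded
function $v\ge0$ is
$$\mathcal E(v):=\frac12\langle v-Pv,v\rangle-\lambda\int_\Omega F(v)\,d\nu .$$
If $v$ and $v+h$ are bounded and non-negative, the symmetry of $P$ gives
\begin{equation}\label{expand}
\begin{split}
\mathcal E(v+h)-\mathcal E(v)={}&\langle v-T_\lambda v,h\rangle
+\frac12\langle h-Ph,h\rangle\\
&-\lambda\int_\Omega\big(F(v+h)-F(v)-f(v)h\big)\,d\nu .
\end{split}
\end{equation}

\begin{definition}
A solution $u$ of $(P(\lambda f))$ is \emph{stable} if the second variation
$$Q_u(\xi):=\langle\xi-P\xi,\xi\rangle-\lambda\int_\Omega f'(u)\xi^2\,d\nu$$
is non-negative for every $\xi\in L^\infty(\Omega,\nu)$.
\end{definition}

\begin{theorem}\label{stable}
Let $f\in C^1([0,\infty[)$ satisfy \eqref{H}. Then $u_\lambda$ is stable for
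$0\le\lambda<\lambda^*$, and so is the bounded minimal solution for
$\lambda=\lambda^*$ whenever it exists.
\end{theorem}

\begin{proof}
The case $\lambda=0$ is contained in \eqref{P}. Let $\lambda>0$, let $u$ be
the bounded minimal solution, and write $T=T_\lambda$.

{\it Step 1. $\mathcal E(Tv)\le\mathcal E(v)$ for every bounded $v\ge0$.} Take
$h=Tv-v$ in \eqref{expand}. The last integrand is non-negative since $F$ is
convex, so by \eqref{P}
$$\mathcal E(Tv)-\mathcal E(v)\le-\|h\|^2+\frac12\langle h-Ph,h\rangle\le0 .$$

{\it Step 2. $\mathcal E(u)\le\mathcal E(v)$ whenever $0\le v\le u$.} We have
$T^n0\le T^nv\le u$. The sequence $T^n0$ increases, and by dominated
convergence its limit is a solution below $u$, hence equal to $u$. Thus
$T^nv\to u$ boundedly a.e., and Step~1 gives
$\mathcal E(u)=\lim_n\mathcal E(T^nv)\le\mathcal E(v)$.

{\it Step 3.} Let $\xi$ be bounded. Since $u\ge\lambda f(0)>0$, we have
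$0\le u-t|\xi|\le u$ for small $t>0$. Step~2, \eqref{expand} and Taylor's
formula yield
$$0\le\mathcal E(u-t|\xi|)-\mathcal E(u)=\frac{t^2}{2}\,Q_u(|\xi|)+o(t^2).$$
As $\langle P\xi,\xi\rangle\le\langle P|\xi|,|\xi|\rangle$, we conclude that
$Q_u(\xi)\ge Q_u(|\xi|)\ge0$.
\end{proof}

\begin{proposition}\label{unique}
Let $f\in C^1([0,\infty[)$ be strictly convex and satisfy \eqref{H}. For any
$\lambda\ge0$, a stable solution $u$ of $(P(\lambda f))$ is the minimal
solution.
\end{proposition}

\begin{proof}
For $\lambda=0$, \eqref{test} shows that $0$ is the only solution. Let
$\lambda>0$ and $w:=u-u_\lambda\ge0$, with $u_\lambda$ given by
Lemma~\ref{least}. Test stability with $\min\{w,k\}$ and let $k\to\infty$,
using \eqref{P} and monotone convergence. Since
$w-Pw=\lambda(f(u)-f(u_\lambda))$, we get
$$0\le Q_u(w)=\lambda\int_\Omega
\big(f(u)-f(u_\lambda)-f'(u)w\big)\,w\,d\nu .$$
By strict convexity the integrand is negative wherever $w>0$. Hence $w=0$.
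\end{proof}

\section{Unbounded solutions. An example}\label{unb}

The proof is now complete. This section explains why
Theorem~\ref{existence}\,(a) distinguishes bounded solutions when $f$ is not
superlinear. We first show that the distinction disappears if
\begin{equation}\label{U}
\sup_{x\in\Omega}m_x(A)\to0\qquad\hbox{as }\nu(A)\to0,\quad A\subset\Omega .
\end{equation}
This holds for finite subsets of a graph, where sets of small measure are
empty. It also holds for every kernel $J$ of Example~\ref{models}, by absolute
continuity of the integral. The idea of truncating a solution at the cost of
decreasing $\lambda$ is due, in the local case, to Brezis, Cazenave, Martel
and Ramiandrisoa \cite{BCMR}.

\begin{proposition}
Under \eqref{H} and \eqref{U}, problem $(P(\lambda f))$ has no solution for
$\lambda>\lambda^*$.
\end{proposition}

\begin{proof}
Suppose that $u$ is a solution, and fix $\mu\in\,]\lambda^*,\lambda[$. Since
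$u$ is unbounded, \eqref{bound} provides arbitrarily large $s$ with
$\lambda f(s)\le s$. For such an $s$, the function $v:=\min\{u,s\}$ satisfies
$$T_\mu v\le\sqrt s+s\sup_{x\in\Omega}m_x(\{u>\sqrt s\})+\frac\mu\lambda\,s .$$
By \eqref{U}, the right-hand side is at most $s$ when $s$ is large. Also
$T_\mu v\le T_\lambda u=u$. So $v$ is a bounded supersolution for
$\mu>\lambda^*$, a contradiction.
\end{proof}

The next example satisfies all the assumptions of \cite[Theorem 3.10]{MMT} and
has solutions above $\lambda^*$.

\begin{example}\label{counter}
Let $p=\frac1{1000}$ and $q=\frac{499}{1000}$, so that $p+q=\frac12$. Put
$d_0=4$ and $d_n=499^{-n}$ for $n\ge1$. On $\Omega=\{0,1,2,\dots\}$ take the
symmetric weights
$$w_{00}=4q,\qquad w_{01}=2p,\qquad w_{n,n+1}=p\,d_n\quad(n\ge1).$$
Join each $n$ to a boundary vertex of its own, by an edge whose weight brings
the total weight at $n$ up to $d_n$. Then
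\begin{gather*}
Pu(0)=q\,u(0)+\tfrac p2\,u(1),\qquad Pu(1)=2q\,u(0)+p\,u(2),\\
Pu(n)=q\,u(n-1)+p\,u(n+1)\quad(n\ge2).
\end{gather*}
In each formula the coefficients add up to less than $1$, so the boundary
weights are positive. The graph is locally finite, $\Omega$ is connected, and
$\nu(\Omega)<\nu(\Omega_m)\le2\nu(\Omega)<\infty$.

The function $\varphi=(1,2,2,2,\dots)$ satisfies $P\varphi=\frac12\varphi$.
Integrating the inequality
$$2\xi(x)\xi(y)\le\xi(x)^2\frac{\varphi(y)}{\varphi(x)}
+\xi(y)^2\frac{\varphi(x)}{\varphi(y)}$$
against $dm_x(y)\,d\nu(x)$ over $\Omega\times\Omega$ gives
$\langle P\xi,\xi\rangle\le\frac12\|\xi\|^2$. Hence
$\lambda_m(\Omega)=\frac12$ and \eqref{eigen} holds. Finally, let
$f(s)=\max\{1,2s-1\}$, which satisfies \eqref{H} with $c_1=1$.

\smallskip
{\it For $\lambda\ge\frac25$ every solution $u$ is unbounded.} From $f\ge1$ we
get $u(0)\ge q\,u(0)+\frac25$, so $u(0)>\frac34$. From $f(s)\ge2s-1$ we get
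$u\ge5Pu-2$, so $u(1)\ge10q\,u(0)-2>\frac32$. If $n\ge2$ and
$u(n-1)\ge\frac32$, the same inequality gives
$$u(n)-u(n-1)\ge\tfrac32(5q-1)-2>\tfrac15 .$$
By induction, $u(n)\to\infty$.

\smallskip
{\it For $\lambda\le\frac9{20}$ there is a solution.} The function $v(n)=20^n$
belongs to $L^2(\Omega,\nu)$ because $400<499$. Moreover,
\begin{gather*}
T_\lambda v(0)\le q+10p+\tfrac9{20}<1=v(0),\\
T_\lambda v(n)\le\big(\tfrac{2q}{20}+20p+\tfrac9{10}\big)v(n)<v(n)
\quad(n\ge1).
\end{gather*}
So $v$ is a supersolution, and Lemma~\ref{least} applies.

\smallskip
Thus, for every $\lambda\in[\frac25,\frac9{20}]$, the problem has solutions
and none of them is bounded. However the threshold is defined, one cannot have
bounded solutions for all parameters below it and no solution for all
parameters above it. \hfill$\blacksquare$
\end{example}

\end{document}
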